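\documentclass[amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Synchronization threshold of fractional order chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional order chaotic systems are often expected to synchronize like their integer order counterparts, only more slowly. We prove that this can fail however close the order $\alpha$ is to 1. For a hyperbolic attractor with one unstable direction and the coupling $c(x-y)$, the integer order threshold is the Lyapunov exponent, whereas the fractional order threshold tends to the topological entropy as $\alpha\to1$. Between these two values, apart from isolated couplings, almost no pair of initial states synchronizes. We also find the limiting decay exponent of the error, and give a synchronization criterion for any coupling matrix.
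\end{abstract}
\maketitle

Fractional derivatives describe systems whose memory fades as a power of time \cite{pod,die}, and the synchronization of such systems has been studied for more than twenty years \cite{rev}. In \cite{lly}, simulations showed that fractional order Chua and R\"ossler systems can be synchronized by the linear master-slave coupling used at integer order, at a slower rate. In \cite{odi}, sufficient conditions were derived from the stability theory of linear fractional systems. In \cite{agu}, an inequality for quadratic Lyapunov functions was proved, and in \cite{lwz} such functions were used to design linear synchronizing controllers. In \cite{cdst}, stability by linearization was established at equilibria. In \cite{ctt}, it was shown that a nonzero solution of a Lipschitz equation of order $\alpha$ cannot decay as $O(t^{-b})$ with $b>\alpha$, which explains the slow rate. The synchronization conditions in these works are only sufficient. To our knowledge, the critical coupling has not been determined along a chaotic fractional order trajectory.

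For integer order systems, in contrast, the answer is classical \cite{fy,pc}. Identical systems synchronize locally when the transverse Lyapunov exponent is negative. Rare unstable stretches of the trajectory cause lasting bursts, called bubbling, only in the presence of noise or parameter mismatch \cite{abs,ven}. In this paper, we show that fractional memory causes such bursts in identical noise-free systems, and we compute the resulting threshold as the order tends to 1.

We use the Caputo derivative of order $0<\alpha<1$,
\begin{equation}
D^\alpha w(t)=\frac{1}{\Gamma(1-\alpha)}\frac{d}{dt}\int_0^t\frac{w(t')-w(0)}{(t-t')^{\alpha}}\,dt' ,
\end{equation}
which is the Riemann-Liouville derivative of $w-w(0)$. The scheme of \cite{lly} reads
\begin{equation}\label{scheme}
\begin{array}{rl}
M:& D^\alpha x=f(x),\\
S:& D^\alpha y=f(y)+c\,\Gamma(x-y),
\end{array}
\end{equation}
where $x,y\in R^n$, $c>0$, and $\Gamma$ is a constant matrix. The error is $e=x-y$.

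We assume that $f$ is smooth with bounded first and second derivatives. We also assume that the flow $\phi_t$ of $\dot x=f(x)$ has a topologically mixing hyperbolic attractor $\Lambda$, without equilibria, whose unstable bundle $E^u$ is one-dimensional. Let $E^{cs}$ be the sum of the stable and flow directions, and let $P(\xi)$ be the projection onto $E^u(\xi)$ along $E^{cs}(\xi)$. Write
\[
J_t(\xi)=\|D\phi_t|E^u(\xi)\|=\exp\int_0^t\vartheta(\phi_{t'}\xi)\,dt' ,
\]
where $\vartheta$ is the local expansion rate. Let $\Phi_t(\xi)$ be the fundamental matrix of $\dot w=[Df(\phi_t\xi)-c\Gamma]w$. An invariant probability measure $\mu$ on $\Lambda$ has entropy $h(\mu)$, unstable exponent $\lambda(\mu)=\int\vartheta\,d\mu$, and transverse exponent $\chi_c(\mu)=\lim t^{-1}\int\log\|\Phi_t\|\,d\mu$. The generalized transverse exponent of order $p$ is
\begin{equation}
L_c(p)=\sup_\mu\,\{p\chi_c(\mu)+h(\mu)-\lambda(\mu)\}.
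\end{equation}
We always have $h(\mu)\le\lambda(\mu)$. Equality holds for the natural (SRB) measure $\mu_0$, whose exponent $\lambda_0$ is the usual Lyapunov exponent \cite{br}. Let $\lambda_1=\max_\mu\lambda(\mu)$, and let $\htop=\max_\mu h(\mu)$ be the topological entropy. Then $\lambda_0\le\htop\le\lambda_1$, and $\lambda_0<\htop$ unless all periodic orbits have the same exponent. For $\Gamma=I$ we have $\chi_c=\lambda-c$, so that
\[
L_c(1)=\htop-c .
\]
Below, $U_\eps$ is the $\eps$-neighborhood of $\Lambda$, and ``almost every'' refers to Lebesgue measure.

\begin{theorem}
Let $\Gamma$ be arbitrary, $p\ge1$ and $a=1-1/p$. If $L_c(p)<0$, there are $\eps>0$ and $a'>a$ with the following property. For every $\alpha\in(1-\eps,1)$ and almost every $x(0)\in U_\eps$, there is $K<\infty$ such that
\[
|e(t)|\le K|e(0)|(1+t)^{-a'}\quad\mbox{for all }t\ge0,\mbox{ whenever }|e(0)|\le1/K .
\]
\end{theorem}

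\begin{theorem}
Let $\Gamma=I$. There is a set $\mathcal Z\subset(\lambda_0,\lambda_1)$, with no accumulation point in this interval, for which the following holds. Let $c>\lambda_0$, $c\notin\mathcal Z$, $p\ge1$ and $a=1-1/p$. If $L_c(p)>0$, there is $\eps>0$ such that, for every $\alpha\in(1-\eps,1)$ and almost every $(x(0),y(0))\in U_\eps\times R^n$,
\[
\limsup_{t\to\infty}\,t^{a}|e(t)|>0 .
\]
\end{theorem}

At $\alpha=1$ and $\Gamma=I$, every $c>\lambda_0$ gives local exponential synchronization for almost every master. The fractional order behavior is different.

\begin{corollary}
Let $\Gamma=I$, $c>\lambda_0$ and $c\notin\mathcal Z$. For small $\eps$, all $\alpha\in(1-\eps,1)$ and almost every $x(0)\in U_\eps$, the following hold.

(i) If $c<\htop$, then $e(t)\not\to0$ for almost every $y(0)$.

(ii) If $c>\htop$, then $e(t)\to0$ for all sufficiently small $e(0)$. For almost all of these,
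\[
\limsup_{t\to\infty}\frac{\log|e(t)|}{\log t}=-\Big(1-\frac1\kappa\Big)+o(1)\quad(\eps\to0),\qquad \kappa=\sup\{p:L_c(p)<0\}.
\]
\end{corollary}

The synchronization statements are the case $p=1$ of the theorems. For the rate, note that $L_c$ is convex and $L_c(1)<0$, and take $p$ on either side of $\kappa$. When $\kappa=\infty$, the lower bound is the result of \cite{ctt} quoted above.

The mechanism can be described informally. The memory of $e(0)$ acts as a mismatch of size $t^{-\alpha}$. Amplification by a factor $R$ has probability about $R^{-\kappa}$, a law known from \cite{kes,pg}. Bursts of order one should therefore recur when $\sum_k k^{-\alpha\kappa}$ diverges, and $\kappa=1$ means $c=\htop$. A similar competition between rare stretches and a power-law kernel occurs in pinning models \cite{ton}. For a proof, one must obtain the statistics of a master that is not a flow. One must also exclude cancellation between the mismatch and the memory of earlier bursts.

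We first recall three facts about $\Lambda$. An \emph{unstable arc} is a piece $\gamma$ of a strong unstable manifold with length in $[\sigma,2\sigma]$, where $\sigma$ is small and will be fixed later. The arclength average over $\gamma$ is written $\langle\cdot\rangle_\gamma$.

(F1) For small $\delta$ there is an integer $T_0$ with the following property. Given $\gamma$ and at most three orbit segments in $\Lambda$, some subarc of $\gamma$ follows the segments in turn within distance $\delta$, each after a waiting time $T_0$. Its final image has length at least a fixed multiple of $\delta$. This follows, by choosing nested subarcs, from the local product structure and the uniform density of long strong unstable curves \cite{bow}.

(F2) Let $\mu$ be ergodic and $\eta>0$. For small $\delta$ and large $T$, every set of $\mu$-measure at least $1/2$ contains $e^{(h(\mu)-\eta)T}$ points that are $(T,3\delta)$-separated \cite{kat}.

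(F3) For continuous $\psi$ \cite{br,pp},
\[
\lim_{T\to\infty}\frac1T\log\Big\langle\exp\int_0^T\psi\circ\phi_t\,dt\Big\rangle_\gamma=\sup_\mu\Big\{\int\psi\,d\mu+h(\mu)-\lambda(\mu)\Big\}.
\]
The limit is uniform in $\gamma$. Indeed, (F1) and (F2) give the lower bound. For the upper bound, cut $\gamma$ into subarcs whose images under $\phi_T$ have length about $\delta$. Their midpoints are $(T,\delta/2)$-separated, and the variational principle applies.

Replacing $(f,c)$ by $(\tau f,\tau c)$ only rescales time. We may therefore assume that
\begin{equation}\label{scale}
J_1\ge4,\qquad e^c\ge4,\qquad \|D\phi_1|E^{cs}\|\le\tfrac14\min(J_1,e^c).
\end{equation}
Constants $C$ depend only on $f,c,\Gamma,p$, and constants $C_T$ may also depend on a window length $T$. The number $\eps$ is always chosen last. The symbol $o(1)$ denotes a quantity that tends to 0 with $\eps$, uniformly in time and in the initial data.

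We now separate the memory from the integer order dynamics. Let $E_\alpha$ and $E_{\alpha,\alpha}$ be the Mittag-Leffler functions. The function $\pi_\alpha(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)$ is a probability density, with Laplace transform $1/(1+u^\alpha)$ and tail $E_\alpha(-t^\alpha)$ \cite{pod,die}. Put
\[
\rho(t)=\pi_\alpha(t)-e^{-t},\qquad r(t)=\int_t^\infty\rho=E_\alpha(-t^\alpha)-e^{-t}.
\]
For fixed $\alpha$, $r(t)\sim t^{-\alpha}/\Gamma(1-\alpha)$ as $t\to\infty$. Fix $b\in(0,1)$. As $\alpha\to1$, we have $\pi_\alpha\to e^{-t}$ pointwise, and the moment
\[
\int_0^\infty t^b\pi_\alpha\,dt=\frac{b}{\Gamma(1-b)}\int_0^\infty\frac{u^{\alpha-b-1}}{1+u^\alpha}\,du
\]
converges to that of $e^{-t}$. Scheff\'e's lemma gives
\begin{equation}\label{small}
\int_0^\infty(1+t)^b|\rho|\,dt=o(1),\qquad |r(t)|\le o(1)(1+t)^{-b}.
\end{equation}
If $D^\alpha w=g$, variation of constants gives $w=E_\alpha(-t^\alpha)w(0)+\pi_\alpha*(w+g)$. Set $\bar w=e^{-t}w(0)+e^{-t}*(w+g)$. Then
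\begin{equation}\label{split}
w=\bar w+z,\qquad \dot{\bar w}=g+z,\qquad z=r\,w(0)+\rho*(w+g).
\end{equation}

Apply this to the master, with $x(0)\in U_\eps$. While $x$ stays within distance 1 of $\Lambda$, we have $z=o(1)$ and $\dot{\bar x}=f(\bar x)+o(1)$. An attractor is stable under small persistent perturbations, so ${\rm dist}(x(t),\Lambda)=o(1)$ for all $t$. For integer $k$, let $\xi_k$ be a point of $\Lambda$ nearest to $x(k)$, chosen measurably. Gronwall's inequality gives
\begin{equation}\label{track}
|x(k+t)-\phi_t\xi_k|=o(1),\qquad 0\le t\le T .
\end{equation}

Next let $D^\alpha w=A(t)w+q(t)$. Here and below, all coefficient matrices are bounded by $\sup\|Df\|+c\|\Gamma\|$. Let $A_0(t)$ be another such matrix, with integer order propagator $\Psi$, and let $\omega$ be a constant vector. By (\ref{split}), $\tilde w=\bar w+\omega$ satisfies
\[
\dot{\tilde w}=A_0\tilde w+\omega+(I+A_0)(z-\omega)+(A-A_0)w+q .
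\]
Hence, for $k\le t\le k+T$,
\begin{equation}\label{window}
\Big|w(t)-\Psi(t,k)w(k)-\int_k^t\Psi(t,t')\omega\,dt'\Big|\le C_T\sup_{[k,k+T]}\big(|z-\omega|+\|A-A_0\||w|+|q|\big).
\end{equation}
We take $\omega=0$ unless stated otherwise. Write $P_k=P(\xi_k)$, $G_k=J_1(\xi_k)$ and $|w|_k=|P_kw|+|w-P_kw|$. With a constant $C_1\ge1$ fixed in the next proof, put
\[
[w]_k=\max\Big\{|w(k)|_k,\ C_1^{-1}\sup_{[0,k]}|w|\Big\}.
\]

\begin{lemma}
Let $c'\in\{0,c\}$, and suppose that $\|A(t)-Df(x(t))+c'I\|\le\theta$ on $[k,k+1]$. Then
\[
[w]_{k+1}\le\big(\max(1,e^{-c'}G_k)+C\theta+o(1)\big)[w]_k+C\sup_{[0,k+1]}|q| .
\]
\end{lemma}

\emph{Proof.} Let $V_k=\sup_{[0,k]}|w|$ and $Q=\sup_{[0,k+1]}|q|$. On $[k,k+1]$ we have $|z|\le o(1)(V_{k+1}+Q)$. So (\ref{window}) with $A_0=A$ gives, for a suitable $C_1$,
\begin{equation}\label{V}
V_{k+1}\le\max\{V_k,\ C_1(|w(k)|_k+Q)\}\le C_1([w]_k+Q).
\end{equation}
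By (\ref{scale}) and (\ref{track}), $D\phi_1(\xi_k)$ has norm $G_k+o(1)$ as a map from $|\cdot|_k$ to $|\cdot|_{k+1}$. Thus (\ref{window}) with $A_0=Df(\phi_{t-k}\xi_k)-c'I$ gives
\[
|w(k+1)|_{k+1}\le(e^{-c'}G_k+o(1))|w(k)|_k+(C\theta+o(1))V_{k+1}+CQ .
\]
Combining this with (\ref{V}) proves the lemma. \done

The set $U_\eps$ is a countable union of balls of radius $\eps$ centered at points $\xi\in\Lambda$. Each ball is foliated by segments parallel to $E^u(\xi)$. By Fubini's theorem, it suffices to work on one such segment. Parametrize it by arclength $s$, let $x(t,s)$ be the corresponding masters, and put $v=\partial_sx$.

\begin{lemma}
Uniformly in $k$ and $s$, the angle between $v(k)$ and $E^u(\xi_k)$ is $o(1)$, and
\[
|v(k+1)|=(G_k+o(1))|v(k)|,\qquad \sup_{[0,k+1]}|v|\le C|v(k)|,\qquad |\partial_sv(k)|\le C|v(k)|^2 .
\]
\end{lemma}

\emph{Proof.} Differentiating the integral form of (\ref{scheme}) gives $D^\alpha v=Df(x)v$. Fix a small $\eta>0$. We show by induction that $|v(k)-P_kv(k)|\le\eta|P_kv(k)|$ and $[v]_k=|v(k)|_k$. Both hold at $k=0$ for small $\eps$. If they hold at $k$, then (\ref{V}) gives $V_{k+1}\le C_1|v(k)|_k$, and (\ref{window}) gives
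\[
v(k+1)=D\phi_1(\xi_k)v(k)+o(1)|v(k)| .
\]
By (\ref{scale}), the cone condition is preserved and $|v(k+1)|_{k+1}\ge3|v(k)|_k$. This closes the induction. Since $\eta$ is arbitrary, all claims but the last follow.

The function $w=\partial_sv$ has $w(0)=0$ and solves $D^\alpha w=Df(x)w+D^2f(x)(v,v)$. Lemma 1 gives
\[
[w]_{k+1}/|v(k+1)|^2\le\tfrac12[w]_k/|v(k)|^2+C ,
\]
which proves the last claim. \done

In particular, the fractional order master depends exponentially on its initial state. Lemma 2 also lets us use the method of standard pairs \cite{dol}. Regard $s$ as a uniformly distributed random variable. The curve $s\mapsto x(k,s)$ is stretched by at least 3 at each step. So there are nested finite partitions $\F_k$ into intervals, called atoms, whose images at time $k$ have length in $[\sigma,2\sigma]$. For the finitely many $k$ at which the whole curve is shorter than $\sigma$, we let $\F_k$ be trivial. For small $\sigma$ these partitions have two properties.

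(P1) On an atom of $\F_k$, the function $|v(j,\cdot)|$ varies by at most a factor 2 for each $j\le k$. The function $x(t,\cdot)$ varies by at most $C\sigma3^{t-k}$ for $t\le k$. The first claim holds because $|\partial_s\log|v(j)||\le C|v(j)|$, and the second follows from the stretching.

(P2) For continuous $F\ge0$ on $\Lambda$ and all but the first finitely many $k$,
\[
\tfrac12\inf_\gamma\langle F\rangle_\gamma-o(1)\le\Ex[F(\xi_k)|\F_k]\le2\sup_\gamma\langle F\rangle_\gamma+o(1).
\]
Indeed, the images of atoms have bounded curvature. As $\eps\to0$, their limits are curves in $\Lambda$ tangent to $E^u$, that is, unstable arcs. The factors 2 come from (P1).

\medskip
\emph{Proof of Theorem 1.} Choose $p'>p$ with $L_c(p')<0$. Choose $b<1$ and $a'$ with $a<a'<b-1/p'$.

Put $\psi_\tau=\tau^{-1}\log\|\Phi_\tau\|$, which is Lipschitz on $R^n$. The functions $p'\int\psi_\tau d\mu+h(\mu)-\lambda(\mu)$ are upper semicontinuous in $\mu$. Along $\tau=2^j$ they decrease to $p'\chi_c+h-\lambda<0$. By compactness, one of them has a negative maximum. Fix this $\tau$ and write $\psi=\psi_\tau$. Splitting $[0,T]$ into pieces of length $\tau$ and averaging over the offset gives
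\[
\|\Phi_T(\xi)\|\le C\exp\int_0^T\psi(\phi_t\xi)\,dt .
\]
Let $M_k$ be $2C$ times the supremum of $\exp\int_{kT}^{(k+1)T}\psi(x(t,s))dt$ over the atom of $\F_{(k+1)T}$. By (P1), taking the supremum costs a factor independent of $T$. So (F3), (P2) and (\ref{track}) give an integer $T$ such that
\begin{equation}\label{moment}
\Ex[M_k^{p'}|\F_{kT}]\le4^{-p'}
\end{equation}
for all large $k$.

The error solves $D^\alpha e=Ae$ with $A=\int_0^1Df(y+ue)du-c\Gamma$. Let $X_k=|e(kT)|$, and let $Y_k$ be the supremum over $[kT,(k+1)T]$ of its memory term $|z|$. By (\ref{window}), $|e|\le C_T(X_k+Y_k)$ on this interval. By (\ref{small}) and (\ref{split}), there are numbers $\rho_i\ge0$ with $\sum_i(1+i)^b\rho_i=o(1)$ such that
\begin{equation}\label{Y}
Y_k\le o(1)(1+k)^{-b}|e(0)|+\sum_{j\le k}\rho_{k-j}(X_j+Y_j).
\end{equation}
If $|e|\le\eps$ on the interval, then (\ref{track}) and (\ref{window}) also give
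\begin{equation}\label{X}
X_{k+1}\le M_kX_k+C_TY_k .
\end{equation}

Define $\hat X_k,\hat Y_k$ by equality in (\ref{Y}) and (\ref{X}), with $\hat X_0=1$ and $|e(0)|$ replaced by 1. They are $\F_{kT}$-measurable. Put $W_k=\max_{j\le k}(1+j)^b\|\hat X_j\|_{L^{p'}}$. Minkowski's inequality in (\ref{Y}) gives
\[
(1+k)^b\|\hat Y_k\|_{L^{p'}}\le o(1)(1+W_k).
\]
Then (\ref{moment}) and (\ref{X}) give, for large $k$,
\[
(2+k)^b\|\hat X_{k+1}\|_{L^{p'}}\le\tfrac12W_k+o(1)(1+W_k).
\]
Thus $W_k$ is bounded. Since $(b-a')p'>1$, the series $\sum_k[(1+k)^{a'}(\hat X_k+\hat Y_k)]^{p'}$ has finite expectation. Its terms are therefore bounded for almost every $s$.

For such an $s$, suppose that $C_T|e(0)|\sup_k(\hat X_k+\hat Y_k)\le\eps$. Induction on $k$ shows that $X_k\le|e(0)|\hat X_k$, $Y_k\le|e(0)|\hat Y_k$, and $|e|\le\eps$ on every interval. This is the required bound. The set of $x(0)$ for which it holds is a countable union of closed sets, so Fubini's theorem applies. \done

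We next turn to Theorem 2, and take $\Gamma=I$. Along an orbit in $\Lambda$, let $\ell(t)$ be a nonzero row vector that annihilates $E^{cs}$ and solves $\dot\ell=-\ell(Df-cI)$. Then $\ell(t)\Phi_t=\ell(0)$, and $|\ell(t)|/|\ell(0)|$ is within a constant factor of $e^{ct}/J_t$.

Choose $\xi_*\in\Lambda$ along whose orbit $\vartheta$ has average $\lambda_0$ in the past and $\lambda_1$ in the future. Such a point lies on the unstable manifold of a $\mu_0$-typical point and the weak stable manifold of a point typical for an ergodic maximizing measure. These manifolds meet because the former is dense. Let $\ell_*$ be the solution for $c=0$ along this orbit, with $|\ell_*(0)|=1$. Define the Melnikov-type integral
\begin{equation}
m(c)=\int_{-\infty}^\infty e^{ct}\ell_*(t)\,dt .
\end{equation}
It is analytic in the strip $\lambda_0<{\rm Re}\,c<\lambda_1$. It is not identically zero, by the uniqueness of the Fourier transform. We let $\mathcal Z$ be its set of real zeros.

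Under the hypotheses of Theorem 2, some ergodic $\mu$ satisfies
\begin{equation}\label{mu}
p(\lambda(\mu)-c)+h(\mu)-\lambda(\mu)>0 .
\end{equation}
Hence $\lambda_0<c<\lambda(\mu)\le\lambda_1$, and $m=m(c)\ne0$. Let $\mathcal C$ be the cone of nonzero vectors $d$ with $|md|\ge|m||d|/2$. With $\ell$ taken along the orbit of $\xi$, define the continuous function
\[
g_T(\xi)=\min_{d\in\mathcal C,\,|d|=1}\frac{\big|\int_0^T\ell(t)d\,dt\big|}{|\ell(0)|+|\ell(T)|}.
\]

\begin{lemma}
For each $\sigma$, the numbers $\inf_\gamma\langle g_T^p\rangle_\gamma$, $T=1,2,\dots$, are unbounded.
\end{lemma}

\emph{Proof.} Fix an integer $R$ with $R(c-\lambda_0)\ge3(\lambda(\mu)-c)$. Fix $\eta>0$ smaller than one third of both $c-\lambda_0$ and $\lambda(\mu)-c$. We apply (F1) to three segments.

The first has length $T_1=RT_2$. For every $t$, the integral of $\vartheta$ over its last $t$ time units is within $\eta t+C_\eta$ of $\lambda_0t$. The second is $\phi_t\xi_*$, $|t|\le\tau$. The third has length $T_2$, and the integral of $\vartheta$ over its first $t$ time units is within $\eta t+C_\eta$ of $\lambda(\mu)t$. Take $C_\eta$ large. By the ergodic theorem and (F2) for $\mu_0$ and $\mu$, there are at least
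\[
\exp[(\lambda_0-\eta)T_1+(h(\mu)-\eta)T_2]
\]
separated choices of the first and third segments. They give disjoint subarcs of $\gamma$. Take $\delta$ so small that $\vartheta$ varies by at most $\eta$ over distance $\delta$. Each subarc then has length at least
\[
\exp[-(\lambda_0+2\eta)T_1-(\lambda(\mu)+2\eta)T_2]/C',
\]
where $C'$ denotes constants independent of $T_2$ and $\gamma$. The total time is $T=T_1+T_2+2\tau+3T_0$, and we take all these lengths to be integers.

On an orbit from such a subarc, measure time from the center of the second segment, and normalize $|\ell|=1$ there. For $|t|\le\tau$ we have $|\ell(t)|\le C''e^{-\eta|t|}$, with $C''$ independent of $\delta$ and $\tau$. The rest of the orbit contributes at most $C(\eta,T_0)e^{-\eta\tau}$ to $\int|\ell|$.

Choose $\tau_0$ so that the range $|t|>\tau_0$ contributes little to $m$ and to $\int C''e^{-\eta|t|}dt$. Next choose $\delta$ so that $\ell$ is close to $\pm e^{ct}\ell_*$ on $[-\tau_0,\tau_0]$. This fixes $T_0$. Finally choose $\tau$ large. In this way $\int\ell\,dt$ is within $|m|/4$ of $\pm m$, so the numerator of $g_T$ is at least $|m|/4$.

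By the choice of $R$, the values of $|\ell|$ at both ends are at most $C'e^{-(\lambda(\mu)-c-2\eta)T_2}$. Summing over the subarcs gives
\[
\langle g_T^p\rangle_\gamma\ge\exp\big\{T_2\big[p(\lambda(\mu)-c)+h(\mu)-\lambda(\mu)-(3R+3+2p)\eta\big]\big\}/C' .
\]
For small $\eta$, this tends to infinity with $T_2$ by (\ref{mu}). \done

We also use a form of L\'evy's conditional Borel-Cantelli lemma. Suppose that the $X_k\ge0$ are uniformly bounded and $\F_{k+j}$-measurable for a fixed $j$. Then, almost surely,
\begin{equation}\label{levy}
\sum_{k\le N}X_k\ge\tfrac12\sum_{k\le N}\Ex[X_k|\F_k]-O(1)\qquad(N\to\infty).
\end{equation}
To see this, scale so that $X_k\le1$. Along each residue class modulo $j$, the process $\exp\sum(\frac12\Ex[X_k|\F_k]-X_k)$ is a positive supermartingale, and so it is almost surely bounded.

\medskip
\emph{Proof of Theorem 2.} Drive two slaves $y,y'$ by the same master. Let their initial errors $e_0,e_0'$ be independent of $s$, with $d_0=e_0-e_0'\in\mathcal C$. We claim that the set $S$ of $s$ for which both errors are $o(t^{-a})$ has measure zero.

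Suppose not. By Egorov's theorem we may shrink $S$, keeping its measure positive, so that both errors are at most $\eps(1+t)^{-a}$ for $s\in S$ and $t\ge k_0$. The difference $d=y'-y$ has $d(0)=d_0$ and solves
\[
D^\alpha d=Ad,\qquad A=\int_0^1Df(y+ud)\,du-cI .
\]
Define
\[
\zeta_k=\sup_{[k,k+1]}|d|,\qquad \beta_k=|r(k)d_0|,\qquad \|X\|_N=\Big(\sum_{k\le N}(1+k)^{p-1}X_k^p\Big)^{1/p},
\]
and put $Z_N=\|\zeta\|_N$, $B_N=\|\beta\|_N$. We take $\alpha>a$. Then $(1+k)^a\zeta_k$ and $(1+k)^a\beta_k$ are bounded on $S$. For sequences with this property,
\[
\|X_{\cdot+i}\|_N\le\|X\|_N+O(1),\qquad \|X\|_N\le2\|X_{\cdot+1}\|_N+O(1).
\]
Since $\alpha<1$, we have $p-1-\alpha p>-1$, and so $B_N\to\infty$. The norm inequalities below hold for almost every $s\in S$ and all large $N$, and bounded terms are absorbed into $B_N$.

Apply (\ref{window}) with $\omega=r(k)d_0$. For large $k$ and $0\le t\le T$,
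\begin{equation}\label{main}
\Big|d(k+t)-\Phi_t(\xi_k)d(k)-r(k)\int_0^t\Phi_{t-t'}(\phi_{t'}\xi_k)d_0\,dt'\Big|\le R_k,\qquad \|R\|_N=o(1)(Z_N+B_N).
\end{equation}
There are three contributions to $R_k$. The mismatch of the coefficients is $o(1)$ by (\ref{track}). The variation of $r$ over the window is at most $\eps|r(k)|$ for large $k$. The convolution $\rho*(I+A)d$ has norm $o(1)Z_N$, by (\ref{small}), Young's inequality and $(1+k)^a\le(1+j)^a(1+k-j)^a$.

We shall derive from (\ref{main}) an upper and a lower bound on $Z_N/B_N$ that are incompatible.

\emph{Step 1: the unstable component controls $d$.} Let $u_k=|P_kd(k)|$ and $u_k^\perp=|d(k)-P_kd(k)|$. By (\ref{scale}) and (\ref{main}),
\[
u^\perp_{k+1}\le\tfrac14u_k^\perp+C(\beta_k+R_k)+o(1)\zeta_{k+1},\qquad \zeta_k\le C(u_k+u_k^\perp+\beta_k)+R_k .
\]
Taking norms gives
\begin{equation}\label{step1}
Z_N\le C(\|u\|_N+B_N).
\end{equation}

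\emph{Step 2: this component is nearly constant on atoms.} Let $s,s'\in S$ lie in one atom of $\F_k$, and let $\Delta$ denote the difference between values at $s$ and at $s'$. Put $l_j=|s-s'||v(j,s)|$. By Lemma 2 and (P1),
\[
l_{j+1}=(G_j+o(1))l_j,\qquad l_k\le4\sigma,\qquad \sup_{[0,j+1]}|\Delta x|\le Cl_j\quad(j<k).
\]
The function $\Delta y$ solves a linear equation with source $c\Delta x$. On $[k_0,k]$ its coefficient is within $C\sigma+o(1)$ of $Df(x(t,s))-cI$. For small $\sigma$, Lemma 1 and (\ref{scale}) give
\[
[\Delta y]_{j+1}/l_{j+1}\le\tfrac12[\Delta y]_j/l_j+C .
\]
On $[0,k_0]$ the solutions are Lipschitz in $s$. Hence $[\Delta y]_j\le(C+C_*2^{-j})l_j$ for $j\le k$, where $C_*$ denotes constants independent of $s,s',j,k$. The same holds for $\Delta y'$.

Now $D^\alpha\Delta d=A(t,s')\Delta d+(\Delta A)\,d(t,s)$. On $[0,j+1]$ the source is at most
\[
l_j\Big(C\sum_{i\le j}3^{i-j}\zeta_i(s)+C_*2^{-j}\Big).
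\]
A second use of Lemma 1 gives
\[
|\Delta d(k)|\le C\sigma\sum_{i<k}2^{i-k}\zeta_i(s)+C_*k2^{-k}.
\]

Let $\underline u_k$ be the infimum of $u_k$ over the points of $S$ in the atom of $\F_k$, or 0 if there are none. It is $\F_k$-measurable. The last estimate and the continuity of $P$ give
\[
\|u-\underline u\|_N\le(\eta_\sigma+o(1))Z_N+O(1),
\]
where $\eta_\sigma\to0$ as $\sigma\to0$. The constant in (\ref{step1}) does not depend on $\sigma$. We now fix $\sigma$ so small that
\begin{equation}\label{step2}
Z_N\le C(\|\underline u\|_N+B_N).
\end{equation}

\emph{Step 3: the upper bound.} Let $M_k$ be the infimum of $e^{-cT'}|v(k+T')|/|v(k)|$ over the atom of $\F_{k+T'}$. By (P1) and Lemma 2, it lies between $1/5$ and $2$ times $e^{-cT'}J_{T'}(\xi_k)$. Apply (F3) with $\psi=p(\vartheta-c)$, and then (P2). Since $L_c(p)>0$, for any $H$ there is an integer $T'$ such that $\Ex[M_k^p|\F_k]\ge H^p$ for large $k$.

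Applying (\ref{levy}) to $(1+k)^{p-1}(M_k\underline u_k)^p$ gives
\[
\|M\underline u\|_N\ge\tfrac12H\|\underline u\|_N-O(1).
\]
Projecting (\ref{main}) at $t=T'$ onto $E^u$ gives
\[
M_k\underline u_k\le C(\zeta_{k+T'}+R_k)+C_{T'}\beta_k .
\]
Therefore $H\|\underline u\|_N\le CZ_N+C_{T'}B_N$. For large $H$, this and (\ref{step2}) yield
\begin{equation}\label{upper}
Z_N\le K_0B_N ,
\end{equation}
where $K_0$ does not depend on $\eps$, $\alpha$, $e_0$, $e_0'$ or $k_0$.

\emph{Step 4: the lower bound.} Given $H'$, Lemma 3 provides $T$ with $\langle g_T^p\rangle_\gamma\ge H'^p$ for all $\gamma$. Multiply the vector in (\ref{main}) at $t=T$ by $\ell(T)$, taken along the orbit of $\xi_k$. Since $d_0\in\mathcal C$,
\[
\beta_k\,g_T(\xi_k)\le\zeta_k+\zeta_{k+T}+R_k .
\]
By (P1), there is a fixed $j$ such that $g_T(\xi_k)$ varies by at most 1 on each atom of $\F_{k+j}$. Let $\underline g_k$ be its infimum on the atom. For large $H'$, (P2) gives $\Ex[\underline g_k^p|\F_k]\ge(H'/C)^p$. Applying (\ref{levy}) to $(1+k)^{p-1}(\beta_k\underline g_k)^p$, we obtain
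\[
H'B_N\le C(Z_N+B_N).
\]
For $H'>C(K_0+1)$, this contradicts (\ref{upper}). The claim is proved, with an $\eps$ that does not depend on $e_0$, $e_0'$ or the segment.

For a given $x(0)$, let $\mathcal B$ be the set of initial errors for which $e=o(t^{-a})$. By the claim and Fubini's theorem, for almost every $x(0)$ the pairs in $\mathcal B\times\mathcal B$ with difference in $\mathcal C$ form a null set. Suppose that $\mathcal B$ had a bounded subset $\mathcal B'$ of positive measure. The measure of $\mathcal B'\cap(\mathcal B'+d_0)$ would then be positive for all small $d_0$. Integrating over $d_0\in\mathcal C$ gives a contradiction. So $\mathcal B$ is a null set. \done

We finally give a three-dimensional example in which the gap between the two thresholds is large. The suspension of the Plykin attractor \cite{ply} is a hyperbolic attractor $\Lambda$ of a smooth field $f_0$ in $R^3$, which we may take to have compact support. Choose a proper compact invariant subset $\Lambda'\subset\Lambda$ that has entropy $h'>0$ and contains a periodic orbit. Let $\varphi\ge0$ be smooth and vanish exactly on $\Lambda'$, and put
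\[
f=\frac{f_0}{1+R\varphi},\qquad R>0 .
\]
This time change preserves hyperbolicity and leaves the flow on $\Lambda'$ unchanged, so $\htop\ge h'$. It divides the Lyapunov exponent by $1+R\int\varphi\,d\mu_0$, where $\mu_0$ is the natural measure of $f_0$. For all but countably many $R$, a periodic orbit in $\Lambda'$ and one outside it have incommensurate periods, and then $\Lambda$ is mixing \cite{bow}. Hence $\htop/\lambda_0\to\infty$ as $R\to\infty$. A coupling that is any given multiple of the integer order threshold can thus fail at all orders sufficiently close to 1.

In summary, we have determined the limit as $\alpha\to1$ of the synchronization threshold of the scheme (\ref{scheme}) with $\Gamma=I$, for hyperbolic attractors with one unstable direction. This limit is the topological entropy, so the threshold jumps at $\alpha=1$ unless all periodic orbits have the same exponent. Above the threshold, the decay exponent of the error tends to $1-1/\kappa$. For any coupling matrix, $L_c(1)<0$ is sufficient for local synchronization at orders near 1.

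Several questions remain for future work. Our $\eps$ is not explicit, and the proofs need uniform hyperbolicity, so they do not cover the Chua and R\"ossler examples of \cite{lly} at $\alpha=0.9$. The converse is proved only for $\Gamma=I$, $c>\lambda_0$ and $c\notin\mathcal Z$, and the borderline case $L_c(p)=0$ is open. It would be of interest to remove these restrictions and to find the threshold at orders far from 1.

\begin{thebibliography}{99}
\bibitem{pod} I. Podlubny, \emph{Fractional Differential Equations} (Academic Press, San Diego, 1999).
\bibitem{die} K. Diethelm, \emph{The Analysis of Fractional Differential Equations} (Springer, Berlin, 2010).
\bibitem{rev} F. Zhang, G. Chen, C. Li, and J. Kurths, Phil. Trans. R. Soc. A 371, 20120155 (2013).
\bibitem{lly} C. Li, X. Liao, and J. Yu, Phys. Rev. E 68, 067203 (2003).
\bibitem{odi} Z. M. Odibat, N. Corson, M. A. Aziz-Alaoui, and C. Bertelle, Int. J. Bifurcation Chaos 20, 81 (2010).
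\bibitem{agu} N. Aguila-Camacho, M. A. Duarte-Mermoud, and J. A. Gallegos, Commun. Nonlinear Sci. Numer. Simul. 19, 2951 (2014).
\bibitem{lwz} T. Li, Y. Wang, and C. Zhao, Adv. Difference Equ. 2017, 304 (2017).
\bibitem{cdst} N. D. Cong, T. S. Doan, S. Siegmund, and H. T. Tuan, Electron. J. Qual. Theory Differ. Equ. 2016, No. 39 (2016).
\bibitem{ctt} N. D. Cong, H. T. Tuan, and H. Trinh, J. Math. Anal. Appl. 484, 123759 (2020); arXiv:1810.12520.
\bibitem{fy} H. Fujisaka and T. Yamada, Prog. Theor. Phys. 69, 32 (1983).
\bibitem{pc} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. 64, 821 (1990).
\bibitem{abs} P. Ashwin, J. Buescu, and I. Stewart, Phys. Lett. A 193, 126 (1994).
\bibitem{ven} S. C. Venkataramani, B. R. Hunt, E. Ott, D. J. Gauthier, and J. C. Bienfang, Phys. Rev. Lett. 77, 5361 (1996).
\bibitem{br} R. Bowen and D. Ruelle, Invent. Math. 29, 181 (1975).
\bibitem{kes} H. Kesten, Acta Math. 131, 207 (1973).
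\bibitem{pg} A. S. Pikovsky and P. Grassberger, J. Phys. A 24, 4587 (1991).
\bibitem{ton} F. L. Toninelli, Ann. Appl. Probab. 18, 1569 (2008); arXiv:0709.1629.
\bibitem{bow} R. Bowen, Amer. J. Math. 94, 1 (1972).
\bibitem{kat} A. Katok, Publ. Math. IH\'ES 51, 137 (1980).
\bibitem{pp} D. Parmenter and M. Pollicott, arXiv:2204.07991, Proposition 6.5.
\bibitem{dol} D. Dolgopyat, Trans. Amer. Math. Soc. 356, 1637 (2004).
\bibitem{ply} R. V. Plykin, Math. USSR Sb. 23, 233 (1974).
\end{thebibliography}

\end{document}
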